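\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand\rr{{\mathbb R}}
\newcommand\X{{\mathcal X}}
\newcommand\Y{{\mathcal Y}}
\newcommand\G{{\mathcal G}}
\newcommand\F{{\mathcal F}}
\newcommand\A{{\mathcal A}}
\newcommand\R{{\mathcal R}}
\newcommand\C{{\mathcal C}}
\newcommand\E{{\mathcal E}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fn{{\mathfrak n}}
\newcommand\jb[1]{\langle #1\rangle}
\newcommand\ls{\lesssim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Wave Systems with Multiple Speeds]
{The Sharp Decay Threshold for Systems of Nonlinear Wave
Equations in 3D with Multiple Speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under the null condition, small solutions of nonlinear wave systems with
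distinct speeds are shown to exist globally, stay bounded in the highest
norm, and scatter, provided the data have angular regularity or spatial
weight of order $s>1/2$. The bound fails for $s=1/2$, and for $s<1/2$
arbitrarily small data can blow up.
\end{abstract}

\maketitle

\section{Introduction}

We study small solutions, in three space dimensions, of systems
\begin{equation}
\label{pde}
\partial_t^2u^k-c_k^2\triangle u^k
=C^{jk}_{\beta\gamma}(\partial u)\,\partial_\beta\partial_\gamma u^j
+B^k(\partial u),\quad k=1,\ldots,m,
\end{equation}
with distinct speeds and with a quadratic part that obeys the null
condition. For symmetric systems with $B=0$, Sideris and Tu \cite{ST}
proved global existence when the data admit eight derivatives in $L^2$ with
respect to translations, rotations and dilations. Their bound for the
highest energy grows like $t^{C\eps}$. One may ask whether smallness in a
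Sobolev space $H^N$ alone would do. We show that it does not, and we
determine how much more is needed. Any amount of angular regularity greater
than one half suffices, and hence so does any weight $\jb x^s$ with
$s>1/2$. The exponent cannot be lowered. We also remove the growth factor
and the symmetry assumption.

The difficulty is that such data give no rate of decay in time. The energy
of a fast wave changes according to the integral of a slow wave along its
rays. For a free slow wave this integral is the trace of the Fourier
transform on a cone, which accounts for the number $1/2$. In the nonlinear
problem the rays are bent, so we estimate integrals along all Lipschitz
curves whose velocity is nearly constant. An energy inequality, with a
weight obtained by optimizing over such curves, converts these bounds into
space-time $L^2$ estimates. Waves of equal speed are handled by writing one
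of them as a superposition of spherical waves.

Global existence under the null condition is due to Christodoulou \cite{Ch}
and Klainerman \cite{Kl} for one speed. For several speeds see, besides
\cite{ST}, the papers \cite{Yo}, \cite{So}, \cite{Hi}. The weight on the
data was lowered in \cite{HY} and \cite{PS}, the latter using $|x|^2$. The
closest results known to us are recent and concern one speed. Gao and Yin
\cite{GY} treat irrotational Chaplygin gases with the weight $\jb x^s$,
$s>1$, and with a growing top norm. Zhang and Zhou \cite{ZZ} treat scalar
equations with no radial weight and with more than two angular derivatives.
They need fewer ordinary derivatives than we do. For cubic nonlinearities
any positive weight suffices \cite{GLY}. Whether the highest generalized
energy stays bounded when there are several speeds is recorded as an open
question in \cite{Wa} and \cite{CLM}.

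Several tools come from earlier work. Monotone weights in the energy
identity are Alinhac's ghost weights \cite{Al}, and the pairing of spatial
decay with local energy goes back to \cite{KSS}. Null forms were estimated
through characteristic energies in \cite{KRT}. Angular frequency
decompositions are used in \cite{MNNO}, \cite{St}, and, together with
translation invariant local energy norms and bilinear estimates, in
\cite{ZZ}. The representation by sources is in the spirit of \cite{AH}, and
the logarithmic transfer principle is that of \cite{HHK}. The
counterexamples follow the pattern of Mizohata's condition \cite{Mi} on
integrals of lower order coefficients along rays.

The results are stated in Section \ref{mainres}. Sections \ref{half} to
\ref{energy} prove the positive ones, and Section \ref{counter} contains
the counterexamples.

\section{Notation}

We write $\partial=(\partial_t,\nabla)$, $\square_k=\partial_t^2-c_k^2\triangle$
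and $\square=\mathrm{Diag}(\square_k)$, with $c_1>\cdots>c_m>0$. Repeated
indices are summed. Let $\jb x=(1+|x|^2)^{1/2}$, $D=-i\nabla$,
$\hat\xi=\xi/|\xi|$, and let $\hat D$ be the multiplier with symbol
$\hat\xi$. If $|g|$ is the angle of the rotation $g\in SO(3)$, set
\[
[f]_s=\sup_g|g|^{-s}\|f\circ g-f\|_{L^2(\rr^3)},\qquad 0<s\le1.
\]
As in \cite{ST}, $\Omega=x\wedge\nabla$,
$\Gamma=(\partial,\Omega,t\partial_t+r\partial_r)$, and
\[
E_\kappa(u(t))=\sum_{|a|\le\kappa-1}\sum_k\int
\big(|\partial_t\Gamma^au^k|^2+c_k^2|\nabla\Gamma^au^k|^2\big)\,dx .
\]

Fix an even cutoff $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in
$[-2,2]$. For $\lambda\in2^{\mathbb Z}$ let
$P_\lambda=\chi(|D|/\lambda)-\chi(2|D|/\lambda)$. A function has
\emph{frequency $\lambda$} if its spectrum lies in
$\lambda/8\le|\xi|\le8\lambda$. On such functions a smooth multiplier of
order zero has a kernel bounded by a multiple of
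\[
K_\lambda(x)=\lambda^3\jb{\lambda x}^{-10}.
\]

Let $\delta>0$ be a small constant depending only on the speeds. A function
has \emph{direction} $\nu\in S^2$ if its spectrum lies in
$|\hat\xi-\nu|\le\delta^2$. Take a finite smooth partition of unity
$\sum\Pi_\nu(\hat\xi)=1$ with $\Pi_\nu$ supported in
$|\hat\xi-\nu|\le\delta^2/4$, and put
$\Pi_{\lambda,\nu}=P_\lambda\Pi_\nu(\hat D)$. Let $\Theta=\Theta_{\lambda,\nu}$
be a smooth cutoff to frequency $\lambda$ and direction $\nu$ which equals
$1$ for $\lambda/4\le|\xi|\le4\lambda$, $|\hat\xi-\nu|\le\delta^2/2$.

A function has \emph{degree at most $\ell$} if only spherical harmonics of
degree $n\le\ell$ occur in it. The Fourier transform preserves this
property, and a polynomial in $\hat D$ raises the degree by a bounded
amount. For $\ell\ge1$ let $Q_{\le\ell}$ multiply the harmonics of degree
$n$ by $\chi((n+\frac12)/\ell)$. The characters of $SO(3)$ are
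$\sin((n+\frac12)|g|)/\sin(|g|/2)$, so Poisson summation gives
\begin{equation}
\label{qker}
Q_{\le\ell}f(x)=\int q_\ell(g)f(gx)\,dg,\quad
|q_\ell(g)|\ls\ell^3\jb{\ell|g|}^{-10},\quad\int q_\ell\,dg=1.
\end{equation}
Put $Q_1=Q_{\le1}$ and $Q_\ell=Q_{\le\ell}-Q_{\le\ell/2}$ for
$\ell=2,4,\ldots$. Finally, $\R_1=\{|x|<2\}$ and $\R_R=\{R\le|x|<2R\}$ for
$R=2,4,\ldots$.

\section{Main Results}
\label{mainres}

The coefficients in \eqref{pde} are real and smooth near the origin, with
\[
C^{jk}_{\beta\gamma}(h)=C^{ijk}_{\alpha\beta\gamma}h^i_\alpha+O(|h|^2),
\qquad
B^k(h)=B^{ijk}_{\alpha\beta}h^i_\alpha h^j_\beta+O(|h|^3).
\]
The null condition requires, for each $k$, that
\begin{equation}
\label{nc}
C^{kkk}_{\alpha\beta\gamma}\Xi_\alpha\Xi_\beta\Xi_\gamma
=B^{kkk}_{\alpha\beta}\Xi_\alpha\Xi_\beta=0
\quad\mbox{whenever}\quad\Xi_0^2=c_k^2(\Xi_1^2+\Xi_2^2+\Xi_3^2).
\end{equation}

\begin{theorem}
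\label{thm1}
Assume \eqref{nc}, and let $\frac12<s\le1$ and $N>\frac{7s}{2s-1}$. If
\[
\eps_0=\|\partial u(0)\|_{H^N}+[\partial u(0)]_s
\]
is small enough, then \eqref{pde} has a unique global solution with
$\partial u\in C([0,\infty);H^N)$. It satisfies
\[
\|\partial u(t)\|_{H^N}\le C\|\partial u(0)\|_{H^N},\qquad
[\partial u(t)]_s\le C\eps_0\qquad(t\ge0),
\]
and there is a solution of $\square u^+=0$ with
$\|\partial(u-u^+)(t)\|_{H^N}\to0$ as $t\to\infty$.
\end{theorem}

\begin{remark}
Separating the regions $|g||x|\le1$ and $|g||x|>1$ shows that
$[f]_s\ls\|\jb x^sf\|_{H^1}$. So the theorem applies to data with any weight
$\jb x^s$, $s>1/2$. Also $[f]_1\ls\|\Omega f\|_{L^2}$, so one rotation and no
radial weight is enough when $N>7$. The hypothesis of \cite{ST} is that
$E_{\kappa-2}^{1/2}\exp CE_\kappa^{1/2}$ be small at $t=0$ for some
$\kappa\ge9$. By interpolation it implies ours with $s=1$, $N=15/2$.
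\end{remark}

The range $s>1/2$ is optimal. Both systems below satisfy \eqref{nc}, and the
first belongs to the class considered in \cite{ST}.

\begin{theorem}
\label{thm2}
Let $m=2$, $c_1=1>c_2$ and $u=(v,w)$. Let $N\ge1$ and $\eps>0$ be arbitrary.

{\rm(a)} The system
\[
\square_1v=\partial_tw\,\partial_1\partial_2v,\qquad\square_2w=0
\]
has a solution with Schwartz data such that
$\|\jb x^{1/2}\partial u(0)\|_{H^N}<\eps$ and
$\sup_t\|\partial u(t)\|_{H^N}>1/\eps$.

{\rm(b)} If $0\le s<1/2$, there are Schwartz data with
$\|\jb x^s\partial u(0)\|_{H^N}<\eps$ for which the system
\[
\square_1v=(\partial_tv)^2-|\nabla v|^2+\partial_tw\,\partial_tv,
\qquad\square_2w=0
\]
has no global $C^2$ solution.
\end{theorem}

The same estimates bound the highest generalized energy, under a smallness
condition implied by that of \cite{ST}.

\begin{theorem}
\label{thm3}
Consider the system of \cite{ST}, that is, \eqref{pde} with $B=0$, with
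$C^{jk}_{\beta\gamma}$ linear and symmetric in $j,k$, and with \eqref{nc}.
If $\kappa\ge9$ and
$E_{\kappa-2}^{1/2}(u(0))\,\big(1+E_\kappa^{1/2}(u(0))\big)$
is small enough, then the solution is global and
\[
E_\kappa(u(t))\le CE_\kappa(u(0))\quad\mbox{for all }t\ge0.
\]
\end{theorem}

\begin{remark}
We do not claim that the bound on $N$ is optimal, or that $s>1/2$ is
necessary when $m=1$. At $s=1/2$, and for systems with $B=0$, we disprove
the uniform bound but not global existence itself. Repeated speeds are not
treated.
\end{remark}

\section{Half Waves and Null Forms}
\label{half}

From now on $c,c',c''$ range over the $2m$ numbers $\pm c_k$, and $k(c)$ is
the index with $c_k=|c|$. To a function $w:\rr^4\to\rr^m$ we associate the
vector $W$ with components
\[
W_c=(\partial_t-ic|D|)w^{k(c)},\quad\mbox{so that}\quad
(\partial_t+ic|D|)W_c=(\square w)^{k(c)}.
\]
Likewise $U$ is associated to $u$. With the null vectors
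$Y_c(\omega)=\frac12(1,-\omega/c)$,
\begin{equation}
\label{der}
\begin{aligned}
\partial_\alpha w^k&=\sum_{c=\pm c_k}Y_{c\alpha}(\hat D)W_c,\\
\partial_\beta\partial_\gamma w^k&=\sum_{c=\pm c_k}-2ic|D|
(Y_{c\beta}Y_{c\gamma})(\hat D)W_c+\delta_{\beta0}\delta_{\gamma0}\square_kw^k.
\end{aligned}
\end{equation}
Put $h=\partial u$. For small $h$, the linear equation
\begin{equation}
\label{lin}
\square w-C(h)\partial^2w=F
\end{equation}
therefore becomes
\begin{equation}
\label{sys}
\partial_tW+i\A(h,D)W=\widetilde F,\qquad
\widetilde F_c=\big((I-C_{00}(h))^{-1}F\big)^{k(c)}.
\end{equation}
The real matrix $\A(h,\xi)$ equals $\mathrm{Diag}(c|\xi|)+\A^1+\A^2$, where
\[
\A^1_{c''c'}(h,\xi)=2c'|\xi|\,C^{ijk}_{\alpha\beta\gamma}h^i_\alpha
Y_{c'\beta}(\hat\xi)Y_{c'\gamma}(\hat\xi),\quad j=k(c'),\ k=k(c''),
\]
and $\A^2$ is a finite sum of terms $a(h)|\xi|\fm(\hat\xi)$ with
$a(h)=O(|h|^2)$ smooth and $\fm$ a polynomial.

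Consider finite sums
$\F(\phi,\psi)=\sum_j\fm_j(\hat D)\phi\cdot\fn_j(\hat D)\psi$ with
polynomials $\fm_j,\fn_j$. If $|c|=|c'|$, we call $\F$ \emph{null} when
\[
\sum_j\fm_j(\omega)\fn_j(\omega')=0\quad\mbox{for all }\omega,\omega'\in S^2
\mbox{ with }c\omega=c'\omega'.
\]
We call $\F$ \emph{admissible} for the inputs $c,c'$ and the output $c''$ if
it is null, or if $|c|,|c'|,|c''|$ are not all equal. Admissibility is
preserved by exchanging the inputs and by applying a polynomial in $\hat D$
to either input. Below, $\F$ stands for various admissible forms.

\begin{lemma}
\label{adm}
Under \eqref{nc}, the quadratic part of $B^{k(c'')}(h)$ is
$\sum_{c,c'}\F(U_c,U_{c'})$, and
\begin{gather*}
\A^1_{c''c'}(h,D)\psi=\sum_c\F(U_c,|D|\psi),\\
\sum_j(\partial_{\xi_j}\A^1_{c''c'})(\partial_jh,D)\psi=\sum_c\F(|D|U_c,\psi).
\end{gather*}
\end{lemma}

\begin{proof}
Insert \eqref{der}. If $|c|=|c'|$ and $c\omega=c'\omega'$, then
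$Y_c(\omega)=Y_{c'}(\omega')$, so the first two claims follow from
\eqref{nc}. In the third, the symbol contains
$\omega\cdot\nabla_\xi\A^1$ evaluated at $\xi=\omega'=\pm\omega$. This equals
$\pm\A^1$ by Euler's identity.
\end{proof}

\section{Function Spaces}

Fix $\sigma\in(\frac12,\frac34]$ and $T>0$. No implicit constant will depend
on $T$. The letter $\eta$ denotes small positive constants depending on
$\sigma$. Space-time integrals are over $[0,T]\times\rr^3$, $\|\cdot\|$ is
the $L^2$ norm there, and $\|\cdot\|_2$ is the norm in $L^2(\rr^3)$.
Functions are piecewise continuous and right continuous in $t$. Each is
assigned a speed $c$, and a \emph{free wave} is $e^{-ict|D|}\psi_0$. Norms of
vectors are summed over the components.

A \emph{$(c,\nu)$-path} is a Lipschitz curve $\gamma:\rr\to\rr^3$ with
$|\dot\gamma/c-\nu|\le\delta$. For Borel functions $V\ge0$ on $\rr^4$ put
\[
[V]_{c,\nu}=\sup V+\sup_\gamma\int V(t,\gamma(t))\,dt,\qquad
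\|\psi\|_{c,\nu}^2=\sup_{[V]_{c,\nu}\le1}\iint V|\psi|^2 .
\]
With $\omega_y=(x-y)/|x-y|$, put
\[
\|\psi\|_{\rm flux}^2=\sup\iint A(ct\mp|x-y|)\,|\hat D\psi\mp\omega_y\psi|^2,
\]
the supremum being over both signs, all $y\in\rr^3$, and all $A\ge0$ with
$\|A\|_{L^1}+\|A\|_{L^\infty}\le1$. With $v(t)=e^{ict|D|}\psi(t)$, put
\[
\|\psi\|_{\rm var}=\sup_t\|v(t)\|_2+\sup_{t_0<t_1<\cdots}
\Big(\sum_j\|v(t_{j+1})-v(t_j)\|_2^2\Big)^{1/2}.
\]
For $\psi$ of frequency $\lambda$, our basic norm is
\begin{multline*}
\|\psi\|_\X=\sup_t\|\psi(t)\|_2
+\sup_{\nu\in S^2}\|\chi(|\hat D-\nu|/\delta^2)\psi\|_{c,\nu}\\
+\|\psi\|_{\rm flux}+\jb\lambda^{-1}\|\psi\|_{\rm var}.
\end{multline*}
It is invariant under translations and rotations. Hence smooth multipliers
of order zero and the $Q_\ell$ are bounded on it. We have
\begin{equation}
\label{path}
\iint V|\psi|^2\ls\sup_\nu\,[V]_{c,\nu}\,\|\psi\|_\X^2,
\end{equation}
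and if $\psi$ has direction $\nu$ only this $\nu$ is needed. A path spends
time $O(R)$ in $\R_R$. Moreover $|\psi|^2\ls K_\lambda*|\psi|^2$, and
$[K_\lambda(x_0-\cdot)]_{c,\nu}\ls\lambda^2$ for $\lambda\le1$. Therefore
\begin{equation}
\label{le}
\begin{aligned}
\|1_{\R_R}\psi\|&\ls\min(R^{1/2},\lambda R^{3/2})\|\psi\|_\X,\\
\|\jb{x-y}^{-\sigma}\psi\|&\ls\min(1,\lambda)^{\sigma-1/2}\|\psi\|_\X .
\end{aligned}
\end{equation}
By translation invariance, \eqref{path} and \eqref{le} also hold with
$K_\lambda*|\psi|$ on the left. For constant $\omega\in S^2$ define
\[
d_\omega\psi=K_\lambda*|\hat D\psi-\omega\psi|,\qquad
d\psi=\inf_\omega d_\omega\psi .
\]
Translating the vertex $y$ together with $x$, we get
\begin{equation}
\label{flux}
\iint A(ct\mp|x-y|)\,\big(d_{\pm\omega_y(x)}\psi\big)^2
\ls(\|A\|_{L^1}+\|A\|_{L^\infty})\|\psi\|_\X^2 .
\end{equation}

Source terms are measured, for given $c,\lambda,\nu$, by
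\[
\|H\|_\Y=\|H\|+\sup\iint|H||\zeta|,
\]
where $\zeta$ has speed $c$, frequency $\lambda$, direction $\nu$, and
$\|\zeta\|_\X\le1$. This norm is translation invariant and depends only on
$|H|$. By \eqref{le},
\begin{equation}
\label{yw}
\|H\|_\Y\ls\|\jb{x-y}^\sigma H\|\quad\mbox{for every }y .
\end{equation}
The summed norms are
\begin{gather*}
\|\psi\|_{\X^n}^2=\sum_\lambda\jb\lambda^{2n}\|P_\lambda\psi\|_\X^2,\qquad
\|H\|_{\Y^n}^2=\sum_{\lambda,\nu}\jb\lambda^{2n}\|\Pi_{\lambda,\nu}H\|_\Y^2,\\
\|\phi\|_\G=\sum_{\mu,\ell}\mu^{1/4}\jb\mu^{7/4+\sigma}\ell^\sigma
\|Q_\ell P_\mu\phi\|_\X .
\end{gather*}
Polynomials in $\hat D$ are bounded on $\G$. The weights $\jb x^{\pm2\sigma}$
are in the class $A_2$, so the Littlewood--Paley inequalities hold in the
corresponding weighted $L^2$ spaces \cite{Ku}. Thus, for $n\ge0$,
\begin{equation}
\label{wlp}
\|\jb x^{-\sigma}\psi\|_{L^2H^n}\ls\|\psi\|_{\X^n},\qquad
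\|H\|\ls\|H\|_{\Y^n}\ls\|\jb x^\sigma H\|_{L^2H^n}.
\end{equation}

The variation norm lets us pass from free waves to general ones.

\begin{lemma}
\label{transfer}
Let $\mathcal H\subset L^2(\rr^3)$ be a closed subspace invariant under
$e^{it|D|}$, and let $\|\phi\|_*^2=\int_0^Tn_t(\phi(t))^2dt$ with seminorms
$n_t$ on $\mathcal H$. Suppose that $\|\phi\|_*\le\alpha\|\phi(0)\|_2$ for free
waves in $\mathcal H$, and that
$\|\phi\|_*\le L\alpha\sup_t\|\phi(t)\|_2$ for all $\mathcal H$-valued $\phi$.
Then $\|\phi\|_*\ls\alpha\log(2+L)\|\phi\|_{\rm var}$.
\end{lemma}

\begin{proof}
Let $\|\phi\|_{\rm var}=1$. Stopping each time $v=e^{ict|D|}\phi$ has moved
by $2^{-j}$ gives a step function $v_j$ with $O(4^j)$ steps and
$\|v-v_j\|_2\le2^{-j}$. Each of $v_0$ and $v_{j+1}-v_j$ has steps with
bounded square sum, and so contributes $O(\alpha)$. The remainder $v-v_J$
contributes at most $2^{-J}L\alpha$. Take $2^J\sim2+L$.
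\end{proof}

\section{Sobolev Inequalities}

Let $\phi$ have frequency $\mu$ and degree at most $\ell$, where $\ell\ge1$.
On $\R_R$ it varies in the angular directions at the rate
\[
\theta=\min(\mu,\ell/R)\quad(R\ge2),\qquad\theta=\mu\quad(R=1).
\]
Note that
\begin{equation}
\label{theta}
\theta\le\mu^{1-a}\jb\mu^a(\ell/R)^a,\qquad0\le a\le1 .
\end{equation}

\begin{lemma}
\label{sob}
For $x\in\R_R$,
\[
|\phi(x)|^2\ls\mu\theta^2\int\jb{\theta(x-x')}^{-2}|\phi(x')|^2dx'.
\]
\end{lemma}

\begin{proof}
We have $|\phi|^2\ls K_\mu*|\phi|^2$, which settles the case $\theta=\mu$.
Otherwise use $\phi=Q_{\le2\ell}\phi$. The image of $|q_{2\ell}|dg$ under
$g\mapsto x''=gx$ has density $O(\theta^2\jb{\theta(x-x'')}^{-2})$ on the
sphere $|x''|=|x|$. Now
$\jb{\theta(x-x'')}^{-2}\ls\jb{\theta(x-x')}^{-2}\jb{\mu(x''-x')}^2$, and the
integral of $\mu^3\jb{\mu(x''-x')}^{-8}$ over the sphere is $O(\mu)$.
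\end{proof}

In particular $|\phi|\ls\mu^{1/2}\theta\|\phi\|_2$ on $\R_R$. With
\eqref{theta}, this gives for general $\phi$
\begin{equation}
\label{ptw}
|P_\mu\phi(t,x)|\ls\jb\mu^{-1}\jb x^{-\sigma}\|P_\mu\phi\|_\G .
\end{equation}

The next lemma represents a free wave by spherical waves issuing from a ball
of radius $O(\ell/\mu)$.

\begin{lemma}
\label{source}
Let $\phi$ be a free wave of frequency $\mu$ and degree at most $\ell$, with
$\|\phi(0)\|_2=1$. There are a probability measure $\varsigma$ on
$\{|y|\le200\ell/\mu\}$ and functions $A_y\ge0$ with $\|A_y\|_{L^1}\le1$ and
$\|A_y\|_{L^\infty}\le\mu$ such that, for every smooth $\fm$ on $S^2$ and
$x\in\R_R$,
\begin{multline*}
|\fm(\hat D)\phi(t,x)|^2\ls\theta^2\int\Big[
\sum_\pm|\fm(\pm\omega_y)|^2A_y(ct\mp|x-y|)\\
+\|\fm\|_{C^8}^2\,\mu\jb{\mu(x-y)}^{-2}\Big]d\varsigma(y).
\end{multline*}
\end{lemma}

\begin{proof}
By scaling let $\mu=1$, with $\theta$ replaced by $\min(1,\ell/|x|)$. Write
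$\phi(0,x)=\int e^{ix\cdot\xi}f(\xi)d\xi$ and
$f(\rho\omega)=\sum_{n\le\ell}f_n(\rho,\omega)$ in spherical harmonics. If
$j_n$ is the spherical Bessel function, then
\[
\beta_n(\rho)=\int_0^{200\ell}j_n(\rho r)^2r^2dr\gtrsim\ell,\qquad
\tfrac18\le\rho\le8 .
\]
Indeed $v=rj_n(r)$ solves $v''+qv=0$ with $q=1-n(n+1)/r^2$. For $r\ge2n+2$ we
have $\frac12\le q\le1$, and $v^2+v'^2/q$ is nonincreasing with limit $1$. So
$\int v^2\gtrsim1$ on every unit interval there. For $|y|\le200\ell$ put
\[
\Psi(\rho,y)=\sum_{n\le\ell}\frac{i^nj_n(\rho|y|)}{4\pi\beta_n(\rho)}
f_n(\rho,y/|y|),
\]
and put $\Psi=0$ elsewhere. The plane wave expansion gives
$f(\rho\omega)=\int e^{-i\rho\omega\cdot y}\Psi(\rho,y)dy$. If
$b_y=\|\Psi(\cdot,y)\|_{L^2}$, then $\int b_y^2dy\ls1/\ell$. By stationary
phase,
\[
\int_{S^2}\fm(\omega)e^{i\rho\omega\cdot z}d\omega
=\sum_\pm\frac{\pm2\pi}{i\rho\jb z}\fm(\pm z/|z|)e^{\pm i\rho|z|}
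+O(\|\fm\|_{C^8}\jb z^{-2}).
\]
Hence, with $a_y(\tau)=-2\pi i\int e^{-i\rho\tau}\Psi(\rho,y)\rho\,d\rho$,
\[
\fm(\hat D)\phi=\int\Big[\sum_\pm\pm\fm(\pm\omega_y)a_y(ct\mp|x-y|)
+O\Big(\frac{\|\fm\|_{C^8}b_y}{\jb{x-y}}\Big)\Big]\frac{dy}{\jb{x-y}} .
\]
Here $\|a_y\|_{L^2}+\|a_y\|_{L^\infty}\ls b_y$, and
$\int_{|y|\le200\ell}\jb{x-y}^{-2}dy\ls\ell\min(1,\ell/|x|)^2$. Apply the
Cauchy--Schwarz inequality, taking $d\varsigma$ proportional to $b_y^2dy$ and
$A_y$ a fixed multiple of $|a_y|^2/b_y^2$.
\end{proof}

We also need to know that a wave cannot concentrate on a cone of another
speed. The gain comes from the curvature of the cone.

\begin{lemma}
\label{cone}
Let $\psi$ have speed $c'$ and frequency $\lambda$, and let $|c|\ne|c'|$.
For $A\ge0$,
\[
\iint_{|x-y|\le L}A(ct\mp|x-y|)|\psi|^2
\ls\|A\|_{L^1}\jb{\lambda L}^{4/5}\|\psi\|_{\rm var}^2 .
\]
\end{lemma}

\begin{proof}
By scaling, translation and superposition, it suffices to take $\lambda=1$,
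$L\ge1$, $y=0$, and the single cone $|x|=|ct|\le L$. By the Sobolev
inequality on unit balls, the integral over this cone is bounded by
$\sum_{|\alpha|\le2}\|1_E\nabla^\alpha\psi\|^2$, where
$E=\{|ct|\le L,\ ||x|-|ct||\le1\}$. Trivially
$\|1_E\psi\|\ls L^{1/2}\sup\|\psi\|_2$. By Lemma \ref{transfer}, it is enough
to show that $\|1_E\psi\|^2\ls L^{3/4}\|\psi(0)\|_2^2$ for free waves.

Define $E'$ like $E$, with $2L^{1/2}$ in place of $1$. Let $w$ be the spatial
convolution of $1_{E'}$ with $L^{-3/2}\varphi(x/L^{1/2})$, where $\varphi\ge0$
is a Schwartz function with compact spectrum and $\varphi\ge1$ on the unit
ball. Then $1_E\ls w$. Along a line $x=x_0+c't\omega$, the quantity
$|x|^2-c^2t^2$ is a quadratic in $t$ with leading coefficient
$c'^2-c^2\ne0$, and it is $O(L^{3/2})$ on $E'$. So the integral of $w$ along
any such line is $O(L^{3/4})$.

Split $\psi=\sum\psi_\omega$ smoothly into sectors of aperture $L^{-1/2}$
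centered at directions $\omega$. Only neighboring sectors interact in
$\int w|\psi|^2dx$, so this is $O(\sum\int w|\psi_\omega|^2dx)$. For
$|t|\ls L$ the factor $e^{-ic't(|\xi|-\omega\cdot\xi)}$ is a smooth symbol on
the scale of the sector. Thus
$|\psi_\omega(t,x)|^2\ls(k_\omega*|\psi_\omega(0)|^2)(x-c't\omega)$, with
$k_\omega\ge0$ independent of $t$ and of bounded integral. Integrating along
lines completes the proof.
\end{proof}

\section{Estimates for Null Forms}

In the first two lemmas, $\phi$ has speed $c$, frequency $\mu$ and degree at
most $\ell$, while $\psi$ has speed $c'$ and frequency $\lambda$. We
normalize $\|\phi\|_\X=\|\psi\|_\X=1$ and put
\[
M=\mu^{1/4}\jb\mu^{9/4}\ell^\sigma .
\]
By \eqref{theta},
\begin{equation}
\label{gain}
\theta\jb\mu^{3/2}\log(2R)\ls MR^{-1/2-\eta}.
\end{equation}

\begin{lemma}
\label{equal}
If $|c|=|c'|$ and $\F$ is null, then
\[
\|1_{\R_R}\F(\phi,\psi)\|+\|1_{\R_R}\phi\,d\psi\|\ls MR^{-1/2-\eta}.
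\]
\end{lemma}

\begin{proof}
First let $\phi$ be a free wave with $\|\phi(0)\|_2=1$. At a given point
$(t,x)$, apply Lemma \ref{source} with
$\fm=\sum_j[\fn_j(\hat D)\psi](t,x)\,\fm_j$. The polynomial
$\sum_j\fm_j(\omega)\fn_j(\cdot)$ vanishes at $\omega'=c\omega/c'$, so
$|\fm(\omega)|\ls d_{\omega'}\psi(t,x)$. Also
$\|\fm\|_{C^8}\ls K_\lambda*|\psi|$. The constant function $\fm=d\psi(t,x)$
has the same two bounds. Now \eqref{flux} and \eqref{path} show that both
norms are $O(\theta\jb\mu^{1/2})$.

For general $\phi$, Lemma \ref{sob} and \eqref{le} bound them by
$C\mu^{1/2}\theta R^{1/2}\sup\|\phi\|_2$. Since
$\|\phi\|_{\rm var}\le\jb\mu$, Lemma \ref{transfer} gives the left side of
\eqref{gain}.
\end{proof}

For different speeds we use the double cone
$\C_\nu=\{|x\wedge\nu|\le4\delta|x\cdot\nu|\}$. Along a $(c',\nu)$-path,
$|\dot\gamma\wedge\nu|\le2\delta|\dot\gamma\cdot\nu|$. So the path lies in
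each half of $\C_\nu$ during a half line of times, on which $|\gamma|$ is
monotone. If $t,t'$ are times at which it is outside $\C_\nu$, then
\[
|(\gamma(t)-\gamma(t'))\wedge\nu|\le2\delta|(\gamma(t)-\gamma(t'))\cdot\nu|
\le\tfrac12\big(|\gamma(t)\wedge\nu|+|\gamma(t')\wedge\nu|\big).
\]
Hence $|\gamma(t)|\sim|\gamma(t')|$. Thus \emph{outside $\C_\nu$ a path meets
only a bounded number of the shells $\R_R$}. In particular, for every speed,
\begin{equation}
\label{off}
\big[\jb x^{-1}(1-1_{\C_\nu})\big]_{c',\nu}\ls1 .
\end{equation}

\begin{lemma}
\label{diff}
Let $|c|\ne|c'|$. If $\psi$ has direction $\nu$, then
\begin{equation}
\label{diff1}
\|1_{\C_\nu\cap\R_R}\phi\psi\|\ls MR^{-1/2-\eta},\qquad
\|(1-1_{\C_\nu})\jb x^{1/2}\phi\psi\|\ls M .
\end{equation}
If instead $\lambda\ls\mu$, then
\begin{equation}
\label{diff2}
\|1_{\R_R}\phi\psi\|\ls MR^{-1/2-\eta}.
\end{equation}
\end{lemma}

\begin{proof}
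Let $\gamma$ be a $(c',\nu)$-path and $\gamma'$ a $(c,\nu')$-path. The
velocity of $\gamma-\gamma'$ is within $O(\delta)$ of the vector
$c'\nu-c\nu'$, whose length is at least $||c|-|c'||$. So
$V=\jb{\theta(\gamma(t)-x)}^{-2}$ has $[V]_{c,\nu'}\ls1+1/\theta$. By Lemma
\ref{sob} and \eqref{path}, the integral of $1_{\R_R}|\phi|^2$ along $\gamma$
is $O(\mu\theta(1+\theta))$. As $|\phi|^2\ls\mu\theta^2$ on $\R_R$, we obtain
\begin{equation}
\label{crit}
\big[1_{\R_R}|\phi|^2\big]_{c',\nu}\ls\mu\jb\mu\theta\le\mu\jb\mu^2\ell/R .
\end{equation}
Only boundedly many shells contribute outside $\C_\nu$, so the second bound
in \eqref{diff1} follows from \eqref{path}.

For the first bound, by \eqref{gain} it suffices to show
\begin{equation}
\label{on}
\big[1_{\C_\nu\cap\R_R}|\phi|^2\big]_{c',\nu}\ls\theta^2\jb\mu^3\log^2(2R).
\end{equation}
If $\theta\sim\mu$ this follows from \eqref{crit}. Otherwise we may assume
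$R\ge2$ and $200\ell/\mu\le\delta R$. A path $\gamma$ lies in
$\C_\nu\cap\R_R$ during at most two time intervals. On each of them,
$\frac d{dt}|\gamma-y|=\pm c'+O(\delta)$ with a fixed sign, for all $y$ in the
support of $\varsigma$. So both functions $ct\mp|\gamma-y|$ are monotone
there, with derivatives bounded away from zero. By Lemma \ref{source}, the
integral along $\gamma$ is $O(\theta^2)$ for a normalized free wave. In
general it is $O(\mu\theta^2R\sup\|\phi\|_2^2)$, and Lemma \ref{transfer}
gives \eqref{on}.

Now let $\lambda\ls\mu$. We claim that the left side of \eqref{diff2} is
bounded by a multiple of each of
\[
\mu^{1/2}\jb\mu\ell^{1/2}R^{-1/2}\qquad\mbox{and}\qquad
\jb\mu^{7/2}\ell R^{-7/12}.
\]
The first bound is \eqref{crit}, which also yields the second if
$\theta=\mu$. If $\theta<\mu$, then $|x-y|\ls R$ in Lemma \ref{source}. For a
normalized free wave $\phi$, Lemma \ref{cone} and \eqref{path} then give the
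bound $\theta\jb\mu^{3/2}R^{2/5}$. Lemma \ref{transfer} costs a further
factor $\jb\mu\log(2R)$, and $\theta\le\jb\mu\ell/R$. This proves the claim.
The geometric mean of the two bounds, with weight $2\sigma-1$ on the second,
gives \eqref{diff2}.
\end{proof}

We can now state the main trilinear estimate. Write
$\lambda_*=\min(\lambda,1/\lambda)$.

\begin{lemma}
\label{tri}
Let $\phi,\psi,\zeta$ have speeds $c,c',c''$ and frequencies
$\mu,\lambda,\lambda'$, and let $\F$ be admissible.

{\rm(a)} If $\psi$ and $\zeta$ have the same direction, then
\[
\iint\big(|\F(\phi,\psi)|+|\phi|\,d\psi\big)|\zeta|
\ls\|\phi\|_\G\|\psi\|_\X\|\zeta\|_\X .
\]

{\rm(b)} If $\lambda,\lambda'\ls\mu$, then
\[
\iint|\F(\phi,\psi)||\zeta|
\ls(\lambda_*\lambda'_*)^\eta\|\phi\|_\G\|\psi\|_\X\|\zeta\|_\X .
\]
Both bounds remain valid if the three functions are translated separately.
\end{lemma}

\begin{proof}
Decompose $\phi=\sum Q_\ell\phi$ and normalize as before. If $|c|=|c'|$ and
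$\F$ is null, Lemma \ref{equal} and \eqref{le} show that $\R_R$ contributes
$O(MR^{-\eta})$. The same holds for the term with $d\psi$ whenever
$|c|=|c'|$.

In all other cases $|c|$ differs from $|c'|$ or from $|c''|$, and we estimate
the product of absolute values. The multipliers in $\F$ are harmless, and
$d\psi\ls K_\lambda*|\psi|$. Exchanging $\psi$ and $\zeta$ if necessary, let
$|c|\ne|c'|$. For (a), use \eqref{diff1} together with \eqref{le} inside
$\C_\nu$, and together with \eqref{off} for $\zeta$ outside $\C_\nu$. The sum
is $O(M)$.

For (b), \eqref{diff2} and \eqref{le} show that $\R_R$ again contributes
$O(MR^{-\eta})$. Since $|\phi|\ls M$, its contribution is also
$O(MR^3\min(1,\lambda)\min(1,\lambda'))$ by \eqref{le}. Summing the smaller
bound over $R$ gives the gain at low frequencies. The gain at high
frequencies comes from the factor $\jb\mu^{\sigma-1/2}$ by which the weight
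in $\G$ exceeds $M$.

Finally, a change of variable moves all translations onto $\psi$ and
$\zeta$, whose norms are translation invariant.
\end{proof}

\begin{lemma}
\label{prod}
Let $\F$ be admissible and $n\ge0$, and write $\Pi=\Pi_{\lambda,\nu}$. Then
\begin{equation}
\label{prod1}
\|\F(\phi,\psi)\|_{\Y^n}\ls\|\phi\|_\G\|\psi\|_{\X^n}+\|\psi\|_\G\|\phi\|_{\X^n},
\end{equation}
\begin{multline}
\label{prod2}
\Big(\sum_{\lambda,\nu}\jb\lambda^{2n}
\|\Pi\F(\phi,|D|\psi)-\F(\phi,|D|\Pi\psi)\|_\Y^2\Big)^{1/2}\\
\ls\||D|\phi\|_\G\|\psi\|_{\X^n}+\||D|\psi\|_\G\|\phi\|_{\X^n}.
\end{multline}
When $n=0$, the last term may be omitted in both.
\end{lemma}

\begin{proof}
We use Lemma \ref{tri} for the second part of the $\Y$ norm. The $L^2$ part
obeys the same bounds, by \eqref{ptw}, \eqref{le} and Plancherel's theorem.
Split $\phi=\phi_{\rm lo}+\phi_{\rm hi}$, where $\phi_{\rm lo}$ is the sum of
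the $P_\mu\phi$ with $\mu\le\delta^3\lambda$. The expression in \eqref{prod2}
consists of three terms.

(i) The commutator with $\phi_{\rm lo}$. Here $\psi$ can be replaced by
$\Theta\psi$. If $K$ is the kernel of $\Pi$, the term equals
\[
-\int_0^1\!\!\int K(y)\,\F\big(y\cdot\nabla\phi_{\rm lo}(\cdot-\tau y),
|D|\Theta\psi(\cdot-y)\big)\,dy\,d\tau .
\]
By (a), its norm is $O(\||D|\phi\|_\G\|\Theta\psi\|_\X)$.

(ii) The term $\F(\phi_{\rm hi},|D|\Pi\psi)$. It has the same bound by (a),
because $\lambda\ls\mu$.

(iii) The sum of the $\Pi\F(P_\mu\phi,|D|P_{\lambda_1}\psi)$ with
$\mu>\delta^3\lambda$. These vanish unless $\lambda_1\ls\mu$. By (b), for
fixed $\mu,\lambda_1$ their square sum over $\lambda,\nu$ is
$O(\mu\lambda_{1*}^\eta\|P_\mu\phi\|_\G\|P_{\lambda_1}\psi\|_\X)$, which can be
summed over $\mu$ and $\lambda_1$. This settles $n=0$. For $n>0$ it settles
the terms with $\lambda_1>\delta^3\lambda$, since there
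$\jb\lambda^n\ls\jb{\lambda_1}^n$. The remaining terms add up to
$\Pi\F(\Theta\phi,|D|\psi_{\rm lo})$. By (a) with the inputs exchanged, this
has norm $O(\||D|\psi\|_\G\|\Theta\phi\|_\X)$.

For \eqref{prod1}, apply (a) to $\Pi\F(\phi_{\rm lo},\Theta\psi)$ and treat
$\phi_{\rm hi}$ as in (iii).
\end{proof}

\section{Energy Estimates}
\label{energy}

Let $u$ solve \eqref{pde} on $[0,T]$, with $h=\partial u$ in every Sobolev
space. Assume that
\begin{equation}
\label{boot}
\|\jb DU\|_\G\le\eps,
\end{equation}
where $\eps$ is small. By \eqref{ptw} and the equation,
\begin{equation}
\label{hb}
|h|+|\partial h|+|\nabla^2h|\ls\eps\jb x^{-\sigma},\qquad
|\square u|\ls\eps^2\jb x^{-2\sigma}.
\end{equation}

\subsection*{One frequency and one direction}

\begin{lemma}
\label{block}
Let $W\in C^1([0,T];L^2)$ have its spectrum in the support of
$\Pi_{\lambda,\nu}$, and let $\partial_tW+i\A(h,D)W=H$. Then
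\[
\|W\|_\X\ls\|W(0)\|_2+\|H\|_\Y .
\]
\end{lemma}

\begin{proof}
Fix $c$ and put
$J^2=\|W(0)\|_2^2+\|H\|_\Y\|W\|_\X+\eps\|W\|_\X^2$. We shall prove
$\|W_c\|_\X\ls J+\|H\|_\Y$, from which the lemma follows for small $\eps$.

\emph{Diagonalization.} The matrix $\A(h,\xi)$ is real and close to a
diagonal matrix with distinct entries. So it has a real simple eigenvalue
$\Lambda=c|\xi|+\Lambda'$ near $c|\xi|$, with a left eigenvector $l$
normalized by $l_c=1$. Both are smooth, they are homogeneous in $\xi$ of
degrees one and zero, and
\begin{equation}
\label{eig}
\Lambda'=\A^1_{cc}+O(|h|^2|\xi|),\qquad
l_{c'}=\frac{\A^1_{cc'}}{(c-c')|\xi|}+O(|h|^2)\quad(c'\ne c).
\end{equation}
Define
\[
z=\Theta(D)\,(l\Theta)(h,D)W,\qquad Z=(z,\hat Dz),\qquad
Z'=Z-(W_c,\hat DW_c).
\]
Since $|Z'|\ls K_\lambda*(|h|\,K_\lambda*|W|)$, \eqref{hb} and \eqref{le} give
\begin{equation}
\label{zp}
\|Z'\|+\sup_t\|Z'\|_2\ls\eps\|W\|_\X .
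\end{equation}
The first three parts of the $\X$ norm of $Z'$ are bounded by the left side
of \eqref{zp}. So for these parts it suffices to estimate $z$. We claim that
\begin{equation}
\label{zeq}
\partial_tZ+i\Lambda(h,D)Z=H',\qquad\|H'\|_\Y\ls\|H\|_\Y+\eps\|W\|_\X .
\end{equation}

There are three contributions to $H'$. The first comes from $H$. It is
bounded by $K_\lambda*|H_c|+K_\lambda*(|h|\,K_\lambda*|H|)$, which is
acceptable by \eqref{yw} because $\|H\|\le\|H\|_\Y$. The second arises when
$\partial_t$ falls on $h$ in $l$. The third is the difference of two
compositions of total order one acting on $W$, whose symbols have the same
product because $l\A=\Lambda l$.

Each factor in these compositions has a kernel $K(h(x),y)$ that is Schwartz
in $y$ on the scale $1/\lambda$. The inner factors have their coefficients
evaluated at translates $x-y$. If all were evaluated at $x$, the two
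compositions would cancel. We write
$h(x-y)-h(x)=-\int_0^1y\cdot\nabla h(x-\tau y)d\tau$, and the factor $y$
lowers the order to zero. Now expand in $h$ by \eqref{eig}. Both the second
and the third contribution are then averages, against measures of bounded
mass, of translates of terms of two kinds. The first kind is
\[
\lambda^{-1}\A^1_{cc'}(\partial h(\cdot-y),D)W'_{c'},
\]
where $W'$ is a smooth multiplier of order zero applied to $W$. By
\eqref{der} and Lemma \ref{adm}, this is a sum of admissible forms in $|D|U$
and $\lambda^{-1}|D|W'$, plus a term containing $\square u$. The forms are
estimated by Lemma \ref{tri}(a). The term with $\square u$ and the terms of
the second kind are bounded by averages of
$\eps^2\jb{x-y}^{-\sigma}\jb{x-y'}^{-\sigma}|W(x-y'')|$. These are estimated by
\eqref{yw} and \eqref{le}. This proves \eqref{zeq}.

\emph{The balance law.} Let $e=|Z|^2$ and $p=2c\,\mathrm{Re}(\bar z\hat Dz)$.
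As $\mathrm{div}\hat Dz=i|D|z$ and $\nabla z=i|D|\hat Dz$, we have
$2\,\mathrm{Re}(\bar Z\cdot ic|D|Z)=\mathrm{div}\,p$. Let $j$ be the bilinear
multiplier in $(Z,\bar Z)$ with the vector symbol
\[
\mathcal J(x,\xi,\xi')=\int_0^1\nabla_\xi\Lambda'
\big(h(x),\xi'+\tau(\xi-\xi')\big)\,d\tau,
\]
and let $j'$ be the one with symbol $\mathrm{div}_x\mathcal J$. Since
$(\xi-\xi')\cdot\mathcal J=\Lambda'(h,\xi)-\Lambda'(h,\xi')$, equation
\eqref{zeq} yields
\begin{equation}
\label{bal}
\partial_te+\mathrm{div}(p+j)=\rho,\qquad
\rho=2\,\mathrm{Re}(\bar Z\cdot H')+j'.
\end{equation}
Clearly $|j|\ls\eps(K_\lambda*|z|)^2$. The symbol
$\mathcal J-\nabla_\xi\Lambda'(h,\xi)$ vanishes when $\hat\xi=\hat\xi'$. It is
thus a smooth multiple of $(\hat\xi-\omega)-(\hat\xi'-\omega)$, for any
$\omega\in S^2$. Moreover, $\omega\cdot\nabla_\xi\Lambda'=\Lambda'(h,\hat\xi)
+(\omega-\hat\xi)\cdot\nabla_\xi\Lambda'$. Therefore, at each point,
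\begin{align*}
j'&=\bar Z\cdot(\nabla_x\cdot\nabla_\xi\Lambda')(h,D)Z
+O\big(|\nabla h|\,dz\;K_\lambda*|z|\big),\\
\omega\cdot j&=\bar Z\cdot\Lambda'(h,\hat D)Z
+O\big(|h|\,d_\omega z\;K_\lambda*|z|\big).
\end{align*}
In these expressions, the terms containing $Z'$ or two factors of $h$,
$\nabla h$ are handled by \eqref{zp}, \eqref{hb} and \eqref{le}. The other
terms of $j'$, and the first term of $\omega\cdot j$, are covered by Lemmas
\ref{adm} and \ref{tri}(a). For the last term of $\omega\cdot j$ we use
\eqref{flux}, \eqref{le} and the Cauchy--Schwarz inequality. With $A$ as in
the flux norm, the result is
\begin{equation}
\label{err}
\iint|\rho|+\iint A(ct\mp|x-y|)\,|\omega_y\cdot j|\ls J^2 .
\end{equation}

\emph{Energy and flux.} Integrating \eqref{bal} gives
$\sup_t\|Z\|_2\ls J$. Next multiply \eqref{bal} by
$f=\int_{-\infty}^{ct\mp|x-y|}A$, which lies between $0$ and $1$. Since
\[
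e\,\partial_tf+p\cdot\nabla f=cA\,|\hat Dz\mp\omega_yz|^2,
\]
\eqref{err} gives $\|z\|_{\rm flux}\ls J$.

\emph{Paths.} We must bound $\|z\|_{c,\nu'}$ for $|\nu'-\nu|\le3\delta^2$.
Let $[V]_{c,\nu'}\le1$. Mollifying and truncating do not increase this
quantity, so we may take $V\in C_0^\infty$. Define
\[
f(t,x)=\sup\int_t^\infty V(\tau,\gamma(\tau))\,d\tau,
\]
the supremum being over $(c,\nu')$-paths with $\gamma(t)=x$. Then $f$ is
Lipschitz and $0\le f\le1$. Using paths that begin with a straight segment,
we find $\partial_tf+v\cdot\nabla f+V\le0$ at points of differentiability,
whenever $|v/c-\nu'|\le\delta$. That is,
\[
\partial_tf+c\nu'\cdot\nabla f+|c|\delta|\nabla f|+V\le0 .
\]
Let $K'=K_{\delta^2\lambda}$ and $\varpi=K'*|\nabla f|$. Multiplying
\eqref{bal} by $K'*f$, we get
\begin{equation}
\label{hj}
\iint(K'*V)e+|c|\delta\iint\varpi e
\le CJ^2+\iint\varpi\big(|p-c\nu'e|+|j|\big).
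\end{equation}
Now $|p-c\nu'e|\le3|c||\hat Dz-\nu'z|(|z|+|\hat Dz|)$. Because the spectrum of
$z$ lies in $|\hat\xi-\nu'|\le4\delta^2$, we have $\hat Dz-\nu'z=K''*z$ with
$\int|K''(y)|\jb{\delta^2\lambda y}^5dy\le C_0\delta^2$. Also
$\varpi(x+y)\le C_0\jb{\delta^2\lambda y}^{10}\varpi(x)$. Here $C_0$ is
independent of $\delta$. So the last integral in \eqref{hj} is at most
$(C_1|c|\delta^2+C_\delta\eps)\iint\varpi e$ with $C_1$ absolute. It is
absorbed if first $\delta$ and then $\eps$ is small. As
$|z|^2\ls K'*|z|^2$, we conclude that $\iint V|z|^2\ls J^2$.

\emph{Variation.} By duality, the square sum of the increments of
$e^{ict|D|}W_c$ over disjoint intervals $I_j$ is bounded by the supremum of
\[
\Big|\iint(\partial_t+ic|D|)W_c\;\bar\zeta\,\Big|,\qquad
\zeta=\sum_j1_{I_j}e^{-ict|D|}g_j,\quad\sum_j\|g_j\|_2^2=1,
\]
where the $g_j$ have the same spectrum as $W$. The preceding steps with $h=0$
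and $H=0$ show that $\|\zeta\|_\X\ls1$. Finally
$\|(\A^1+\A^2)(h,D)W\|_\Y\ls\eps\lambda\|W\|_\X$, by Lemma \ref{tri}(a) and
\eqref{hb}. Hence $\jb\lambda^{-1}\|W_c\|_{\rm var}\ls J+\|H\|_\Y$.
\end{proof}

\subsection*{All frequencies}

\begin{lemma}
\label{all}
Assume \eqref{boot}. If $w$ solves \eqref{lin} and $\partial w$ is in every
Sobolev space, then
\begin{equation}
\label{all0}
\|W\|_{\X^0}\ls\|W(0)\|_2+\|F\|_{\Y^0}.
\end{equation}
Moreover, if $\eps$ is small depending on $N>0$,
\begin{equation}
\label{allN}
\|U\|_{\X^0}\le\|U\|_{\X^N}\ls\|U(0)\|_{H^N}.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{block} to $\Pi W$, where $\Pi=\Pi_{\lambda,\nu}$ and
$H=\Pi\widetilde F-i[\Pi,\A(h,D)]W$. We take $n=0$, or else $n=N$ and $w=u$.
By \eqref{prod2}, the commutator with $\A^1$ contributes
$O(\eps\|W\|_{\X^n})$.

For a term $a(h)|D|\fm(\hat D)$ of $\A^2$ we repeat the decomposition
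(i)--(iii) of Lemma \ref{prod}, now using \eqref{yw} and the weighted
Littlewood--Paley inequality in place of Lemma \ref{tri}. By \eqref{hb},
\[
|\nabla a(h)_{\rm lo}|+\jb\mu^2|P_\mu a(h)|\ls\eps^2\jb x^{-2\sigma}.
\]
So (i) and (ii) are $O(\eps^2\|\Theta W\|_\X)$. In (iii) the pair
$\mu,\lambda_1$ contributes
$O(\eps^2\jb\mu^{-2}\lambda_1\|W\|_{\X^n})$, which is summable over
$\lambda_1\ls\mu$. When $n=N$ there remains
$\Pi(\Theta a(h)\cdot|D|\fm(\hat D)U_{\rm lo})$, whose norm is
$O(\eps\|\Theta a(h)\|)$ by \eqref{ptw}. Moser's inequality on unit cubes and
\eqref{wlp} give
\[
\|a(h)\|_{L^2H^N}\ls\|\jb x^\sigma h\|_{L^\infty}\|\jb x^{-\sigma}h\|_{L^2H^N}
\ls\eps\|U\|_{\X^N}.
\]
Thus all commutators can be absorbed, and
$\|W\|_{\X^n}\ls\|W(0)\|_{H^n}+\|\widetilde F\|_{\Y^n}$.

Since $|\widetilde F_c-F^{k(c)}|\ls\eps\jb x^{-\sigma}|F|$, \eqref{wlp} gives
\eqref{all0}. For $w=u$, the function $\widetilde F$ is a sum of admissible
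forms in $U$ and a smooth function of $h$ that is $O(|h|^3)$. By
\eqref{prod1}, \eqref{wlp} and Moser's inequality,
$\|\widetilde F\|_{\Y^N}\ls\eps\|U\|_{\X^N}$. This proves \eqref{allN}.
\end{proof}

\subsection*{Angular regularity}

Let $u_g(t,x)=u(t,gx)$ and $h_g=\partial u_g$. Then $u_g$ solves a system of
the form \eqref{pde} with rotated coefficients $C_g,B_g$. These differ from
$C,B$ by $O(|g|)$. They satisfy \eqref{nc}, because the null cones are
invariant under rotations. The difference $w=u_g-u$ has $W=U\circ g-U$, and
it solves \eqref{lin} with
\[
F=\big(C_g(h_g)-C(h)\big)\partial^2u_g+B_g(h_g)-B(h).
\]
By \eqref{der}, $F$ is a sum of terms
\[
\F(W,|D|U\circ g),\quad\F(W,U\circ g),\quad\F(U,W),
\]
of the first two with $W$ replaced by $|g|\,U\circ g$, and of a remainder
bounded by $C\eps^2\jb x^{-2\sigma}(|\partial w|+|g||h_g|)$. Apply
\eqref{prod1} with $n=0$, placing the factor $U$, $U\circ g$ or
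$|D|U\circ g$ in $\G$. We get
$\|F\|_{\Y^0}\ls\eps\|W\|_{\X^0}+\eps|g|\|U\|_{\X^0}$. Also
$\|W(0)\|_2\ls\eps_0|g|^s$. So Lemma \ref{all} gives
\begin{equation}
\label{ang}
\|U\circ g-U\|_{\X^0}\ls\eps_0|g|^s .
\end{equation}

\subsection*{Conclusion of the proof of Theorem \ref{thm1}}

By the hypothesis on $N$ we can choose $\sigma\in(\frac12,\frac34]$ with
$N(1-\sigma/s)>3+\sigma$. From \eqref{qker}, \eqref{allN} and \eqref{ang},
\begin{equation}
\label{blocks}
\|Q_\ell P_\mu U\|_\X\ls\eps_0\min(\ell^{-s},\jb\mu^{-N}).
\end{equation}
Consequently
\begin{equation}
\label{close}
\|\jb DU\|_\G\ls\eps_0\sum_\mu\mu^{1/4}\jb\mu^{11/4+\sigma-N(1-\sigma/s)}
\ls\eps_0 .
\end{equation}
For small $\eps_0$ this improves \eqref{boot}.

It remains to justify the continuity argument. The vector $h$ solves a first
order quasilinear system. Its symbol has $2m$ simple real eigenvalues, and
the semisimple eigenvalue $0$ of constant multiplicity $2m$, so it is
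smoothly symmetrizable. We use the standard theory of such systems
\cite[Chapter 7]{Me}. Small data in $H^N$, $N>5/2$, give a unique local
solution in $C([0,T];H^N)$. It continues, and keeps any further Sobolev
regularity, as long as $\|h\|_{W^{1,\infty}}$ stays small. The linearized
equation obeys an $L^2$ energy estimate on finite intervals.

Suppose first that the data lie in every Sobolev space. The $L^2$ estimate
gives $\|\partial(u_g-u)\|_2+\|\square(u_g-u)\|_{H^{-1}}\le C_T|g|^s$ on any
compact interval of existence. Since
\[
\|\psi\|_\X\ls\jb T^{1/2}\sup_t\|\psi\|_2
+\jb\lambda^{-1}\int_0^T\|(\partial_t+ic|D|)\psi\|_2\,dt,
\]
\eqref{blocks} holds a priori with a constant depending on $T$. The series
defining $\|\jb DU\|_\G$ therefore converges locally uniformly in $T$. Its
sum is continuous in $T$, and is $O(\eps_0)$ at $T=0$. By \eqref{close} and
\eqref{hb}, the solution is global, and \eqref{allN} and \eqref{ang} hold for
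all $T$.

General data are approximated by applying $\chi(|D|/\lambda)$, which does not
increase $\eps_0$. The gradients of the solutions converge in $L^2$, locally
uniformly in time, and \eqref{allN} and \eqref{ang} pass to the limit. These
give the stated bounds. Finally, each $e^{ict|D|}P_\lambda U_c$ has finite
quadratic variation on $[0,\infty)$, and so converges as $t\to\infty$. By
\eqref{allN} and dominated convergence, $e^{ict|D|}U_c$ converges in $H^N$.
\qed

\subsection*{Generalized energy}

We now prove Theorem \ref{thm3}. By approximation we may assume that the
data are in $C_0^\infty$. Let $U^a$ be the vector associated to $\Gamma^au$,
and put
\[
\E_r=\sum_{|a|\le r}\|U^a\|_{\X^0},\qquad\E_r^0=E_{r+1}^{1/2}(u(0)),\qquad
n=\kappa-1\ge8 .
\]
Take $\sigma=3/4$. By \eqref{qker}, one rotation field gains a factor
$\ell^{-1}$. Three derivatives gain $\jb\mu^{-3}$. So
$\|U^a\|_\G\ls\E_{|a|+4}$. We assume as a bootstrap hypothesis that
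$\E_{n-2}$ is small, which implies \eqref{boot}.

By \cite[Lemma 4.1]{ST}, $w=\Gamma^au$ solves \eqref{lin}, where $F$ is a sum
of quadratic terms $\partial\Gamma^bu\,\partial^2\Gamma^{b'}u$ that satisfy
\eqref{nc}, with $|b|+|b'|\le|a|$ and $|b'|<|a|$. By \eqref{der}, each is a
sum of forms $\F(U^b,|D|U^{b'})$ and of cubic terms coming from
$\square\Gamma^{b'}u$. In the forms, we place the factor of lower order in
$\G$ and use \eqref{prod1}. If $|a|\le r\le n$, a cubic term is a product of
three factors $\partial\Gamma^{a_i}u$ of total order at most $r+1$, each of
order at most $r$. The two of lowest order are bounded by
$\jb x|\partial\Gamma^{a_i}u|\ls\E_{|a_i|+2}$, see \cite[Lemma 6.1]{ST}. The
lowest has $|a_i|+2\le n-2$. Thus \eqref{all0} and \eqref{wlp} give
\[
\E_r\ls\E_r^0+\sum_{1\le j\le(r+1)/2}\E_{j+4}\,\E_{r+1-j},\qquad1\le r\le n .
\]
We apply this with $r=n$, $n-4$ and $n-2$, separating $j\le2$ from $j\ge3$:
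\begin{gather*}
\E_n\ls\E_n^0+\E_{n-2}\E_n,\qquad\E_{n-4}\ls\E_{n-4}^0+\E_{n-2}\E_{n-4},\\
\E_{n-2}\ls\E_{n-2}^0+\E_{n-2}^2+\E_n\E_{n-4}.
\end{gather*}
The first two give $\E_n\ls\E_n^0$ and $\E_{n-4}\ls\E^0_{n-2}$. The third then
gives $\E_{n-2}\ls\E_{n-2}^0(1+\E_n^0)$, which closes the bootstrap. \qed

\section{Counterexamples}
\label{counter}

We prove Theorem \ref{thm2}. Let $q(\xi)=\xi_1-c_2|\xi|$. Since $c_2<1$, the
set $\{q=0\}$ is a smooth cone on which $\nabla q\ne0$. Fix a nonzero
function $0\le\beta\in C_0^\infty((1,2))$. For real
$f\in C_0^\infty(\{1<|\xi|<2\})$, let $b$ be the real or the imaginary part
of
\[
\int e^{i(x\cdot\xi-c_2t|\xi|)}f(\xi)\,d\xi .
\]
Then $b=\partial_tw$ for a real solution of $\square_2w=0$ with Schwartz
data, and
\[
\|\jb x^s\partial w(0)\|_{H^N}\ls\|f\|_{H^s},\qquad
|\partial^\alpha b|\ls_\alpha\|f\|_{L^1}.
\]
On the fast ray $x=te_1$, the phase equals $tq(\xi)$.

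\subsection*{Norm inflation}

Take the imaginary part, with
\[
f=J^{-3/4}\xi_2\,\beta(|\xi|)\sum_{j=1}^J\chi(2^jq).
\]
The $j$th summand is $O(2^{-j/2})$ in $L^2$ and $O(2^{j/2})$ in $H^1$. So the
summands are almost orthogonal in $H^{1/2}$, and
$\|f\|_{H^{1/2}}\ls J^{-1/4}$. As $f$ is odd in $\xi_2$, the function $b$ is
odd in $x_2$. Moreover, as $T\to\infty$,
\[
\int_0^T\partial_2b(t,te_1)\,dt=\int\frac{\sin Tq}q\,\xi_2f\,d\xi
\longrightarrow\pi\int_{q=0}\frac{\xi_2f}{|\nabla q|}\,dS\gtrsim J^{1/4}.
\]
Fix $J$ and then $T$ large. The linear equation
$\square_1v=b\,\partial_1\partial_2v$ is hyperbolic because $b$ is small, and
its solutions are global.

Let $A$ solve $\partial_tA+\partial_1A+\frac12b\,\partial_2A=0$, with smooth
real data supported in a small ball about the origin. The ray is a
characteristic of this transport equation, and the Jacobian of the flow
along it is $\exp\frac12\int\partial_2b\,dt$. If the ball is small enough,
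$\|A(T)\|_2\ge\frac12\exp(c_0J^{1/4})\|A(0)\|_2$ with a fixed $c_0>0$. The
function $\lambda^{-N-1}A\cos\lambda(x_1-t)$ solves the equation on $[0,T]$ up
to an error $O(\lambda^{-N-1})$ in $L^2$. So it differs by
$O(\lambda^{-N-1})$ in energy from the exact solution $v$ with the same data.
Testing $\partial_tv(T)$ against $e^{i\lambda x_1}A(T)$, we find that for
large $\lambda$
\[
\|\partial v(T)\|_{H^N}\gtrsim\|A(T)\|_2,\qquad
\|\jb x^{1/2}\partial v(0)\|_{H^N}\ls\|A(0)\|_2,
\]
with constants independent of $J$, $T$ and $A$. Taking $\|A(0)\|_2$ to be a
small multiple of $\eps$, and $J$ large, proves (a).

\subsection*{Blow-up}

We may assume that $N$ is an integer. If $v$ is a $C^2$ solution in (b),
Nirenberg's substitution $\phi=e^{-v}$ gives a positive solution of
\begin{equation}
\label{nir}
\square_1\phi=b\,\partial_t\phi .
\end{equation}
Since $C^2$ solutions of \eqref{nir} are unique, it suffices to find a
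solution that starts near $1$ and becomes negative.

Let $\lambda$ be large and $T=(\log\lambda)^p$, where $p(\frac12-s)>1$. Take
the real part, with $f=K\beta(|\xi|)\chi(2Tq)$. Choose $K$ so that
$a=\int f\,d\xi$ satisfies $aT=4(N+3)\log\lambda$. Then $K\sim\log\lambda$,
and
\[
\|f\|_{H^s}\ls KT^{s-1/2}\to0\quad\mbox{as }\lambda\to\infty .
\]
We have $|b|\le a$. Also $b(t,te_1)\ge a/2$ for $0\le t\le T$, since
$|tq|\le1$ on the support of $f$. Hence
\[
\Phi(t,x)=\frac12\int_0^tb(\tau,x-(t-\tau)e_1)\,d\tau
\]
satisfies $e^\Phi\le\lambda^{2N+6}$ on $[0,T]\times\rr^3$ and
$e^{\Phi(T,Te_1)}\ge\lambda^{N+3}$. Each derivative of $\Phi$ is
$O(\log\lambda)$.

Let $A_0=\chi(2|x-te_1|)$, and define $A_{j+1}$ by
\[
2i(\partial_t+\partial_1)A_{j+1}
=e^{-\Phi}(\square_1-b\,\partial_t)(e^\Phi A_j),\qquad A_{j+1}(0)=0 .
\]
The $A_j$ are supported in $|x-te_1|\le1$, and each of their derivatives is
bounded on $[0,T]$ by a power of $\log\lambda$. The function
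\[
\psi_J=e^{i\lambda(x_1-t)+\Phi}\sum_{j=0}^J\lambda^{-j}A_j
\]
solves \eqref{nir} up to an error $O(\lambda^{2N+9-J})$ in $H^2$. The energy
inequality for $\|\partial\cdot\|_{H^2}$ on $[0,T]$ has the constant
$e^{CaT}=\lambda^{4C(N+3)}$, with $C$ absolute. So for a fixed large $J$, the
exact solution $\psi$ with the data of $\psi_J$ satisfies
$|\psi-\psi_J|\le1$ on $[0,T]\times\rr^3$.

Put $\phi=1-\lambda^{-N-2}\mathrm{Re}\,\psi$. Then
$\phi(T,Te_1)\le1-\lambda/2<0$ for large $\lambda$. On the other hand, the
data of $v=-\log\phi$ are smooth and supported in the unit ball, and
$\|\partial v(0)\|_{H^N}=O(1/\lambda)$. This proves (b). \qed

\end{document}
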